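\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}
\title[Non-normal subgroups of large prime order]{Algebraic curves with a non-normal automorphism group of large prime order}
\author{Claude}
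\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX$ be a curve of genus $g\geq 2$ over an algebraically closed field of any characteristic, and let $C\leq\aut(\cX)$ have prime order $q\geq 7$. We classify the curves for which $C$ is not normal in $\aut(\cX)$, assuming $g<(q-1)(q-2)/2$ if $q>71$, and $g<q(q-3)/4$ if $q\leq 71$. Arakelian and Speziali treated $q=2g+1$ and $q=g+1$, excluding characteristics $2$ and $3$ in the latter case. Our range reaches down to $q\approx\sqrt{2g}$, where the Fermat curve shows that $C$ need no longer be a Sylow subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p\geq 0$, and $\cX$ is a smooth irreducible projective curve over $K$ of genus $g\geq 2$. As in \cite{AS}, we call $\cX$ a \emph{$q$-curve} if $\aut(\cX)$ has a subgroup $C$ of prime order $q$, and a \emph{tame} $q$-curve if moreover $q\neq p$. By a theorem of Homma \cite{Ho}, $q=2g+1$ or $q\leq g+1$. When $C$ is normal, $\aut(\cX)/C$ is the group of those automorphisms of $\cX/C$ that lift to $\cX$. The main problem is therefore to find the curves for which $C$ is not normal.

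Over the complex numbers, the cases $q>g$ were settled by Seyama \cite{Se} and Urz\'ua \cite{Ur}, and the case $q=g-1$ was studied in \cite{BJ,IJR}. In arbitrary characteristic, Arakelian and Speziali \cite[Theorems 3.5 and 4.7]{AS} dealt with $q=2g+1$, and with $q=g+1$ for $p\neq 2,3$. They left the cases $q=g$ and $q=g-1$ open. Later work concerns cyclic groups of order roughly $2g$ or more \cite{DGT,KT}, and groups of order $q^2$ \cite{AK}.

Here we solve the problem, in every characteristic, under the hypothesis
\begin{equation}\tag{H}
q\geq 7\quad\text{and}\quad 2\leq g<\begin{cases}(q-1)(q-2)/2&\text{if }q>71,\\ q(q-3)/4&\text{if }q\leq 71.\end{cases}
\end{equation}
Theorem \ref{main} shows that $C$ is then normal, except for five explicit families in positive characteristic, the curves of one construction attached to Mersenne primes, and curves with an action of $\PSL(2,q)$ for four pairs $(q,g)$. For $q>71$ and $q\neq p$, the bound in (H) is the first genus in which $C$ can fail to be a Sylow subgroup. In Section \ref{large} we specialize to $q\geq g-1$. This settles the normality question for $q=g,g-1$ when $q\geq 11$, and removes the restriction $p\neq 2,3$ for $q=g+1\geq7$.

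A non-normal $C$ only guarantees $|\aut(\cX)|\geq q(q+1)$, which may be linear in $g$. Hence the known classifications of curves with very large groups do not suffice. Among these are Henn's theorem, and the results of Giulietti and Korchm\'aros \cite{GK0} and Tafazolian \cite{Ta} on curves of $p$-rank zero with more than $24g(g-1)$ automorphisms. We use Henn's theorem and the classification of finite simple groups to reduce to a short list of groups, and then study their ramification.

Some steps have close antecedents. Genus identities like \eqref{delta} occur in \cite{GK0,Ta}. Our families (c) and (d) occur in \cite{Ta}, where their equations are recovered by rigidity lemmas of the same kind as Lemmas \ref{AS} and \ref{central}. Covers with group $\PSL(2,n)$ whose Borel quotient is rational were studied by Guralnick and Zieve \cite{GZ}.

\section{Background and preliminary results}

We refer to \cite{HKT,Serre} for curves and ramification, and to \cite{Atlas,Go} and \cite[Appendix A]{HKT} for finite groups.

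Put $E=2g-2$. For $G\leq\aut(\cX)$, the Riemann--Hurwitz formula reads
\begin{equation}\label{rh}
\chi(G):=\frac{E}{|G|}=2g(\cX/G)-2+\sum\delta,
\end{equation}
with one term for each short orbit. The stabilizer of a point in such an orbit is $I=P\rtimes C_m$, where $P$ is a $p$-group (trivial if $p=0$) and $C_m$ is cyclic of order $m$ prime to $p$. In terms of the lower ramification groups $I^{(i)}$,
$$
\delta=1+\epsilon,\qquad \epsilon=\frac{\Delta-1}{|I|},\qquad \Delta=\sum_{i\geq 1}(|I^{(i)}|-1).
$$
The orbit is \emph{tame} if $P=1$, and then $\delta=1-1/m$. Otherwise it is \emph{wild}, and $\delta\geq 1$.

A \emph{jump} is an integer $i\geq1$ with $I^{(i)}\neq I^{(i+1)}$. The quotient $I^{(i)}/I^{(i+1)}$ embeds in $K$, and a generator of $C_m$ acts on it as $\zeta^i$, with $\zeta$ a primitive $m$-th root of unity. Hence $m\mid\Delta$. Let $\mu$ be the order of the automorphism of $P$ induced by this generator. For a wild orbit, $\mu<|P|$ and $m/\mu$ divides every jump, so $\Delta\geq(|P|-1)m/\mu$. If $\epsilon>0$, it follows that
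\begin{equation}\label{eps}
\frac1\epsilon\leq\frac{\mu|P|}{|P|-2}\ \text{ if }|P|>2,\qquad \frac1\epsilon\leq 3\ \text{ if }|P|=2.
\end{equation}
In particular, $1/\epsilon\leq\mu_0(\mu_0+1)/(\mu_0-1)$ for every $\mu_0\geq\max\{\mu,3\}$.

We shall use the following standard facts.
\begin{itemize}
\item If $\cX/G$ is rational, then $G$ is generated by the point stabilizers. If $G$ is moreover abelian of order prime to $p$, those of any one orbit may be omitted.
\item The group of an abelian cover of degree prime to $p$ of a curve of genus $h$, with $b$ branch points, has a generating set of size $2h+\max\{b-1,0\}$.
\item If $\chi=2h-2+\sum(1-1/e_i)$ with integers $h\geq0$ and $e_i\geq2$, then
\begin{equation}\label{hur}
0<\chi<1/14\ \Longrightarrow\ 1/\chi\in\{42,24,20,18,15\}.
\end{equation}
\end{itemize}

In the next two theorems, $n$ is a power of $p$.

\begin{theorem}[Henn, {\cite[Theorem 11.127]{HKT}}]\label{henn}
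If $|\aut(\cX)|\geq 8g^3$, then $\cX$ is one of the following: a hyperelliptic curve in characteristic $2$ on which $\aut(\cX)$ fixes a point; the curve $x^2=y^n-y$ with $p$ odd; the Hermitian curve $z^n+z=y^{n+1}$, with group $\PGU(3,n)$; the Suzuki curve $y^n+y=x^{n_0}(x^n+x)$, where $p=2$ and $n=2n_0^2$, with group $\Sz(n)$.
\end{theorem}

\begin{theorem}[Stichtenoth, {\cite[Section 12.1]{HKT}}]\label{stich}
If $1<m<n$, $m\mid n+1$ and the curve $x^m=y^n-y$ has genus at least $2$, then its automorphism group has a cyclic normal subgroup of order $m$ with quotient $\PGL(2,n)$.
\end{theorem}

\begin{theorem}[Nakajima, {\cite[Theorem 1]{Na}}]\label{nak}
If $\aut(\cX)$ has a $p$-subgroup of order greater than $4(g-1)$, then $\cX$ has $p$-rank zero.
\end{theorem}

On a curve of $p$-rank zero, every non-trivial $p$-group has exactly one fixed point, by the Deuring--Shafarevich formula. So distinct Sylow $p$-subgroups of any automorphism group of such a curve meet trivially.

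\begin{theorem}[Chinburg, Guralnick and Harbater]\label{bertin}
If a wild stabilizer $I$ is cyclic, dihedral of order $2p^a$ (including the four-group if $p=2$), or $A_4$ with $p=2$, then $\delta$ is a sum of terms $1-1/e_i$ with integers $e_i\geq2$.
\end{theorem}

Indeed, the Bertin obstruction vanishes for these groups by \cite[Theorem 1.2]{CGH}. This means that the Artin character is a sum of characters $\mathrm{reg}_I-\mathrm{Ind}_{T_i}^I1$ with $T_i\neq1$ cyclic, and one evaluates at the identity.

\begin{lemma}\label{shape}
Let $G\leq\aut(\cX)$, and let $\Omega$ be a wild orbit of $G$.
\begin{enumerate}
\item[(i)] If $\chi(G)<1/6$, then $\cX/G$ is rational. Besides $\Omega$, there is at most one short orbit, or there are exactly two, both tame with stabilizers of order $2$.
\item[(ii)] If $\chi(G)<1/6$, then some wild stabilizer $P\rtimes C_m$ with $\epsilon>0$ satisfies $\chi(G)\geq\epsilon$ or $\chi(G)=\epsilon-1/e$, where $e\geq 1$ is the order of a $p'$-element of $G$. For this stabilizer,
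\begin{equation}\label{bound}
1/\chi(G)\leq|P|\,e_0(e_0+1),\qquad e_0=\lfloor 1/\epsilon\rfloor+1.
\end{equation}
\item[(iii)] Let $G=U\rtimes T$, with $U$ a $p$-group and $T$ an abelian $p'$-group of order greater than $6$. If $\chi(G)<1/4$, then $\cX/G$ is rational, $G$ has exactly two short orbits, and $T$ is cyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
The orbit $\Omega$ contributes at least $1$ to \eqref{rh}. If $\chi(G)<1/6$, the quotient is rational and the other orbits contribute less than $7/6$. This gives (i) and the first assertion of (ii). In all cases $\chi(G)\geq\epsilon-1/e_0>0$. Since $m\mid\Delta$, we have $|P|(\epsilon-1/e_0)=k/e_0-1/m$ for an integer $k\geq1$. This is at least $1/(e_0m)$ and at least $1/e_0-1/m$, hence at least $1/(e_0(e_0+1))$.

In (iii) the quotient is rational and the other orbits contribute less than $5/4$. So there is at most one of them, or there are two with stabilizers of orders $(2,2)$ or $(2,3)$. Their stabilizers have cyclic images in $T$, and these images generate $T$. As $|T|>6$, there is exactly one such orbit.
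\end{proof}

The next lemma is contained in \cite[Theorem 1.1]{AK}. We include a short proof.

\begin{lemma}\label{sylow}
If $q\geq5$ is prime and $q^2$ divides $|\aut(\cX)|$, then $E\geq q(q-3)$.
\end{lemma}
\begin{proof}
Let $H\leq\aut(\cX)$ have order $q^2$. If $q\neq p$, then $1-1/q\leq\delta<1$ for every short orbit, so $\chi(H)>0$ forces $\chi(H)\geq1-3/q$. If $q=p$, then $\delta\geq2-2/p$. Hence $\chi(H)\geq1$, unless $\cX/H$ is rational with a single branch point. In that case $H$ fixes a point and $2g=\sum_{i\geq2}(|H^{(i)}|-1)$. All jumps are congruent modulo $p$, so $2g\geq p(p-1)$.
\end{proof}

\section{On $q$-curves of genus less than $(q-1)(q-2)/2$}

\subsection{Classification}

This section is devoted to the following result.

\begin{theorem}\label{main}
Let $C\leq\aut(\cX)$ have prime order $q$, and assume {\rm (H)}. Then $C$ is a Sylow subgroup of $\aut(\cX)$. It fails to be normal if, and only if, $\cX$ is birationally equivalent to one of the following curves. In {\rm (a)--(e)}, $p>0$ and $n>1$ is a power of $p$.
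\begin{enumerate}
\item[(a)] $y^n-y=f(x)$, where $n$ is minimal with $n\equiv1\pmod q$, and $f\neq0$ is a Laurent polynomial whose exponents lie in one non-zero class modulo $q$ and are not divisible by $n$.
\item[(b)] The quotient of $z^n+z=y^{n+1}$ by a proper subgroup of $\{z\mapsto z+c: c^n+c=0\}$, where $q\mid n+1$.
\item[(c)] $x^m=y^n-y$, where $m\mid n+1$ and $q\mid n(n^2-1)$.
\item[(d)] $x^m=y^{n^2}-y$, $z^n+z=y^{n+1}$, where $m$ and $q$ divide $n^2-n+1$.
\item[(e)] $y^n+y=x^{n_0}(x^n+x)$, where $p=2$, $n=2n_0^2$ and $q\mid(n-1)(n^2+1)$.
\item[(f)] A curve with an action of $\AGL(1,q+1)=L\rtimes C$, where $q$ is a Mersenne prime and $p\neq2$, such that $\cX/L$ has genus $0$ or $1$ and the branch locus of $\cX\to\cX/L$ is one $C$-orbit of length $q$.
\item[(g)] A curve with a faithful action of $\PSL(2,q)$, where $(q,g)$ is $(7,3)$, $(13,14)$, $(17,52)$ or $(29,146)$.
\end{enumerate}
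\end{theorem}

The families overlap. Family (d) consists of quotients of the Giulietti--Korchm\'aros curve \cite{GK}, and $m=1$ gives the Hermitian curve. The genera are as follows, where $j_0,j_\infty$ are defined in Lemma \ref{AS} and $s$ is the index of the subgroup in (b).
$$
\begin{array}{c|l||c|l}
&\quad 2g&&\quad 2g\\ \hline
\text{(a)}&(n-1)(j_0+j_\infty)&\text{(d)}&m(n^2-1)(n+1)-n^3+1\\
\text{(b)}&n(s-1)&\text{(e)}&2n_0(n-1)\\
\text{(c)}&(m-1)(n-1)&\text{(f)}&q(q-3)/2\ \text{ or }\ 2+q(q+1)/2
\end{array}
$$

Hypothesis (H) says that $E<q(q-3)$, and that $E<(q+1)(q-4)/2$ if $q\leq71$. For small $q$ we use the resulting bounds without further mention:
$$
\begin{array}{c|cccccccc}
q&7&11&13&17&19&23&29&31\\ \hline
E\leq&10&40&62&116&148&226&374&430
\end{array}
$$

\subsection{Equivariant covers of the line}

The lemmas of this subsection do not require (H).

\begin{lemma}\label{AS}
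Let $V\rtimes D$ be an automorphism group of a curve $\cW$ of any genus. Assume that $V$ is elementary abelian of order $N=p^k$, and that $D$ is cyclic of order $t\geq3$ prime to $p$ and acts faithfully and irreducibly on $V$. Assume also that $K(\cW)^V=K(x)$, that $D$ acts on $x$ by scalars, and that $\cW\to\PP^1$ is unramified outside $x=0,\infty$. Then $\cW$ has an equation
$$
y^N-y=f(x),
$$
where the exponents of the Laurent polynomial $f\neq0$ are prime to $t$, congruent modulo $t$, and not divisible by $N$.

Write the exponents as $\pm bp^i$ with $b>0$ and $p\nmid b$. Let $j_\infty$, respectively $j_0$, be the largest $b$ occurring with sign $+$, respectively $-$, and set it equal to $-1$ if there is none. Then $a\in\{0,\infty\}$ is unramified if $j_a=-1$, and otherwise it is totally ramified with the single jump $j_a$. In particular, $2g(\cW)=(N-1)(j_0+j_\infty)$. If $f$ is a monomial with $j_\infty=j>0$, we may take $f=x^j$ after rescaling $x$ and changing $y$.
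\end{lemma}
\begin{proof}
Identify $V$ with $\F_N$, so that a generator of $D$ acts as a scalar $\lambda$ of order $t$. By Artin--Schreier theory, the cover corresponds to a class in $K[x,x^{-1}]/\{h^N-h\}$, and this class is an eigenvector of the generator with eigenvalue $\lambda^{\pm1}$. Each class has a unique representative with no exponent divisible by $N$. So this representative $f$ is an eigenvector too, which gives the congruences.

The ramification groups over $0$ and $\infty$ are $D$-invariant, hence equal to $1$ or $V$. The subcovers of degree $p$ are $u^p-u=cf$ with $c\in\F_N^*$. Write $f=\sum f_ax^a$. After reduction, the coefficient of $x^{\pm b}$ in $cf$ is $\sum_{i<k}(cf_{\pm bp^i})^{1/p^i}$. By independence of field automorphisms, it vanishes for all $c$ only if all $f_{\pm bp^i}$ vanish. This determines the jumps and the genus. Finally, if $f=cx^{jp^i}$, replace $y$ by $y^{p^{k-i}}-c^{1/p^i}x^j$ and rescale $x$.
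\end{proof}

\begin{lemma}\label{forms}
Let $\ell$ be a prime, and let a cyclic group of order $t\geq3$ act faithfully and irreducibly on an $\F_\ell$-space $V$. If $V$ has a non-zero invariant alternating form, then $|V|=n^2$ with $t\mid n+1$, and $V$ has exactly $n$ invariant alternating forms.
\end{lemma}
\begin{proof}
The eigenvalues of a generator are the distinct conjugates of a primitive $t$-th root of unity $\lambda$. As $V$ is self-dual, $\lambda\mapsto\lambda^{-1}$ defines an automorphism of order $2$ of the field $\F_\ell(\lambda)$. So $|V|=n^2$ and $\lambda^n=\lambda^{-1}$. The eigenvalues form $\log_\ell n$ inverse pairs, and this number is the dimension of the space of invariant alternating forms.
\end{proof}

\begin{lemma}\label{central}
Let $L\rtimes D\leq\aut(\cX)$, where $L$ is a $p$-group and $Z=[L,L]\neq1$ is elementary abelian and central in $LD$. Suppose that $\cW=\cX/Z$, $V=L/Z$ and $D$ are as in Lemma \ref{AS}, with $f=x^j$, $0<j<t$ and $p\nmid j$. Suppose also that $\cX\to\PP^1$ is branched only at $x=\infty$. Then $N=n^2$, $t\mid n+1$, and one of the following holds.
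\begin{enumerate}
\item[(i)] $K(\cX)\subseteq K(x,y,z)$, where $z^n+z=y^{n+1}$.
\item[(ii)] Some subcover of degree $p$ of $\cX\to\cW$ has jump at least $j+n^2(t-j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi$ be the fundamental group of the affine $x$-line, and $\Pi'$ the open subgroup corresponding to $\cW$. Let $H$ be the group of $VD$-invariant continuous characters $\Pi'\to\F_p$. For $\psi\in H$ and $a,b\in V$ with lifts $\tilde a,\tilde b\in\Pi$, put $\beta_\psi(a,b)=\psi([\tilde a,\tilde b])$. This is a $D$-invariant alternating form, additive in $\psi$. The non-trivial characters of $Z$ lie in $H$ and have non-zero forms. So Lemma \ref{forms} gives $N=n^2$ and $t\mid n+1$. In particular, $j<n$.

The extension $K(x,y,z):K(x,y)$ provides $n$ characters of $\Pi'$. The non-trivial ones have jump $j(n+1)$, the pole order of $y^{n+1}$. The group $VD$ consists of the maps $(x,y)\mapsto(\zeta x,\zeta^jy+a)$ with $\zeta^t=1$ and $a\in\F_{n^2}$. These lift to automorphisms commuting with the translations $z\mapsto z+c$, so the $n$ characters lie in $H$. The Galois group of $K(x,y,z):K(x)$ is a Sylow $p$-subgroup of $\PGU(3,n)$, whose commutator subgroup consists of all these translations. Hence the $n$ characters have distinct forms.

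By Lemma \ref{forms}, every character $\psi$ of $Z$ can now be written as $\psi'+\theta$, where $\psi'$ is one of these $n$ characters and $\beta_\theta=0$. If $\theta=0$ for all $\psi$, then (i) holds.

Suppose $\theta\neq0$. The cover defined by $\theta$ is Galois over $\cW/VD$, and its group $\tilde V$ over $K(x)$ is abelian. By coprime action, $\tilde V=\F_p\times[\tilde V,D]$. So $\theta$ is the restriction of a $D$-invariant character of $\Pi$. The latter is given by $u^p-u=F(x)$, where the exponents of the polynomial $F$ are prime to $p$ and divisible by $t$. By Herbrand's theorem, $\theta$ has jump
$$
j+n^2(\deg F-j)\geq j+n^2(t-j)>j(n+1).
$$
Thus $\psi$ has the same jump as $\theta$, and (ii) holds.
\end{proof}

\begin{lemma}\label{bundle}
Let $p\geq5$, and let $\pi:\cY\to\PP^1$ be a connected Galois cover with group $S=\PSL(2,p)$, branched only at $\infty$. If the inertia group has order $p$ and jump $J$, then $2J>p$.
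\end{lemma}
\begin{proof}
Suppose $2J<p$. Let $R$ be the irreducible $KS$-module of dimension $3$, and put $\cE=(\pi_*\cO_\cY\otimes R)^S$. This is a vector bundle of rank $3$ with $H^0(\cE)=R^S=0$. The natural map $\pi^*\cE\to\cO_\cY\otimes R$ is an isomorphism outside $\pi^{-1}(\infty)$.

Let $s$ be a local parameter at $\infty$, and let $Q$ lie over $\infty$. The completed function field at $Q$ is $K((s))(y)$, where $v_Q(y)=-J$ and a generator $\sigma$ of the inertia group sends $y$ to $y+1$. Put $\partial=\sigma-1$. Since $\sigma$ has a single Jordan block on $R$, the completed stalk of $\cE$ consists, in a suitable basis of $R$, of the triples $(h,\partial h,\partial^2h)$ with $h$ integral and $\partial^3h=0$.

The solutions of $\partial^3h=0$ are the $K((s))$-linear combinations of $1,y,y^2$, whose valuations are distinct modulo $p$. As $2J<p$, the integral solutions have the $K[[s]]$-basis $1,sy,sy^2$. The corresponding triples have determinant $2s^2$, so $\deg\cE=-2$. By Riemann--Roch, $\dim H^0(\cE)\geq-2+3>0$, a contradiction.
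\end{proof}

\subsection{Solvable groups}

\begin{proposition}\label{solv}
Assume {\rm (H)}. If $C$ normalizes, but does not centralize, an $\ell$-subgroup of $\aut(\cX)$ for some prime $\ell\neq q$, then $\cX$ is of type {\rm (a)}, {\rm (b)} or {\rm (f)}.
\end{proposition}
\begin{proof}
Let $L$ be a minimal such subgroup, and put $Z=[L,L]$ and $V=L/Z$. By the Hall--Higman reduction \cite[Theorem 5.3.7]{Go}, $V$ and $Z$ are elementary abelian, $C$ acts faithfully and irreducibly on $V$, and $Z$ is central in $LC$. Thus $|V|\equiv1\pmod q$. If $Z\neq1$, Lemma \ref{forms} gives $|V|=n^2$ with $q\mid n+1$.

If $g(\cX/L)\geq2$, then $2g(\cX/L)-2\geq q-3$ by Homma's bound, and $E\geq(q+1)(q-3)$, against (H). So $g(\cX/L)\leq1$, and the branch locus $\Sigma$ of $\cX\to\cX/L$ is not empty.

Suppose that $\Sigma$ contains a $C$-orbit of length $q$. Then $E\geq|L|(q\delta-2)$, where $\delta\geq1/2$ is the contribution of each of its points to \eqref{rh}. If $\ell$ is odd, then $|L|\geq2q+1$ and $\delta\geq2/3$, against (H). Thus $\ell=2$. As $E<(q+1)(q-2)$, we have $p\neq2$, and $\Sigma$ contains no second orbit of length $q$. As $E<(3q+1)(q-4)/2$, we have $|L|\leq3q$. Hence $Z=1$ and $|L|=q+1$. The inertia group over a fixed point of $C$ is cyclic and $C$-invariant, hence trivial. So $\cX$ is of type (f).

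Otherwise $C$ fixes $\Sigma$ pointwise. An automorphism of order $q$ of an elliptic curve has no fixed point, so $\cX/L$ is rational and $|\Sigma|\leq2$. Since $g>0$, the cover is wild, that is, $\ell=p$. Therefore Lemma \ref{AS} applies to $\cW=\cX/Z$, with $D=C$. If $Z=1$, we obtain (a).

Let $Z\neq1$. Then $2g(\cW)$ is a multiple of $n^2-1\geq q(q-2)>2g$, so $j_0+j_\infty=0$. We may assume $j_0=-1$ and $j_\infty=1$. The powers of $p$ below $n^2$ are distinct modulo $q$, so $f$ is a monomial, and we may take $f=x$. If $\cX\to\cW$ were branched above $x=0$, it would have at least $n^2$ wild branch points, giving $E\geq2(n^2-2)$, against (H). Hence Lemma \ref{central} applies. Its case (ii) would give $2g\geq n^2(q-1)$, again against (H). So $K(y)\subsetneq K(\cX)\subseteq K(y,z)$, which is (b).
\end{proof}

\subsection{Simple groups of rank one}

In this subsection and the next, $\cY$ is a $q$-curve satisfying (H), and $S\leq\aut(\cY)$ is a non-abelian simple group of order divisible by $q$. The symbols $g$, $E$ and $\chi$ refer to $\cY$.

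For $S=\PSL(2,n)$ put $d=\gcd(2,n-1)$. By Lemma \ref{sylow}, either $n=q$, or $q\nmid n$ and $q\leq(n+1)/d$. In both cases $|S|\geq q(q^2-1)/2$, and (H) gives $\chi(S)<1/14$.

\begin{proposition}\label{cross}
Let $S=\PSL(2,n)$. If $n$ is not a power of $p$, or if $S$ has no wild orbit, then $n=q$ and $\cY$ is of type {\rm (g)}.
\end{proposition}
\begin{proof}
By Dickson's list of subgroups, Theorem \ref{bertin} applies to every wild stabilizer. So $1/\chi(S)$ is one of the five numbers in \eqref{hur}.

Suppose $n\neq q$. For odd $n\geq17$ we have $\chi(S)<(n-5)/(2n(n-1))<1/42$. For even $n\geq64$ we have $\chi(S)<(n+1)/(n(n-1))<1/42$. For $n=8,13,32$ the bounds on $E$ also give $\chi(S)<1/42$. For $n=16$ they give $\chi(S)<1/24$, while $42\nmid|S|$. Hence $n=q$.

For $q\leq19$, the only even integers $E=|S|\chi(S)$ within the bounds are $4$, $26$ and $102$, for $q=7$, $13$ and $17$ respectively. For $q\geq23$, (H) gives $\chi(S)<1/24$. So $\chi(S)=1/42$ and $q\equiv\pm1\pmod7$. Then (H) forces $q\leq38$ or $71<q\leq80$, which leaves $q=29$ and $g=146$.
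\end{proof}

For the rest of this subsection, $n$ is a power of $p$, the group $S$ has a wild orbit, and $S$ is one of the groups in the table below. For $\PSU(3,n)$ we assume $n=4$ or $n\geq7$, and put $d=\gcd(3,n+1)$. A Borel subgroup is $B=U\rtimes T$, with $U$ a Sylow $p$-subgroup and $T$ cyclic.
$$
\begin{array}{c|ccc}
S&\PSL(2,n)&\PSU(3,n)&\Sz(n),\ n=2n_0^2\geq 8\\ \hline
|U|&n&n^3&n^2\\
|T|&(n-1)/d&(n^2-1)/d&n-1\\
q\leq&n+1&(n^2-n+1)/d&n+2n_0+1
\end{array}
$$
We have $|S|=|B|(|U|+1)$, and $B\cap wBw^{-1}=T$ for an involution $w$ normalizing $T$. Distinct conjugates of $U$ meet trivially. Hence a point stabilizer that meets $U$ non-trivially lies in $B$.

\begin{lemma}\label{borel}
The curve $\cY/B$ is rational, and $B$ has at most two short orbits.
\end{lemma}
\begin{proof}
For $\PSU(3,4)$ and $\Sz(8)$ we have $\chi(B)\leq62/448$. For the larger unitary and Suzuki groups, $\chi(B)<q^2/|B|$ is less than $1/n$ and $2/(n-1)$ respectively. So Lemma \ref{shape}(iii) applies.

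Let $S=\PSL(2,n)$. Call a short $S$-orbit \emph{split} if it contains a point $Q$ whose stabilizer $I=P\rtimes C_m$ lies in $B$. We choose $Q$ with $C_m\leq T$. Wild orbits are split. The stabilizers in a non-split orbit have order dividing $(n+1)/d$, so $B$ acts freely there.

In a split orbit, $I$ acts freely on $S/B=\PP^1(\F_n)$ outside $\{\infty\}$ and the $P$-orbit of $0$. So the short $B$-orbits in it are that of $Q$, with stabilizer $I$, and, if $m>1$, that of $wQ$, with stabilizer $C_m$. Since $\Delta\geq|P|-1$, together they contribute at least $2-2/|I|$. Thus
\begin{equation}\label{split}
\chi(B)\geq 2g(\cY/B)-2+\sum_{\text{split}}\Bigl(2-\frac2{|I|}\Bigr).
\end{equation}
It suffices to show that $\cY/B$ is rational and that there is only one split orbit.

\emph{Case $q\neq p$.} Here $q\leq(n+1)/d$ and $|T|\geq6$. By (H), $\chi(B)<1/2$ if $d=2$, and $\chi(B)<1-2/|B|$ if $d=1$. By \eqref{split}, $\cY/B$ is rational and there are at most two split orbits. Suppose there are two, with stabilizers $I_1$, which is wild, and $I_2$. Their images generate $T$.

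If $d=2$, then \eqref{split} gives $|I_1|,|I_2|\leq3$, so $|T|\leq3$, a contradiction. If $d=1$, then $p=2$ and $1/|I_1|+1/|I_2|>1/2+1/|B|$. If neither order is $2$, then $|I_1|=4$ and $|I_2|=3$, and again $|T|\leq3$. So one stabilizer has order $2$. The other contains $T$ and is not $B$, so it equals $T$. By Lemma \ref{shape}(i), $S$ has no further short orbit. Then $\chi(S)+1/(n-1)$ is an integer, because the jump of a group of order $2$ is odd. This contradicts $0<\chi(S)<1/14$.

\emph{Case $q=p=n$.} Now $\chi(B)<2-4/(p-1)$, and a wild orbit contributes at least $2-2/p$ to \eqref{split}. So $\cY/B$ is rational, there is exactly one wild orbit, and there is at most one other split orbit. Suppose the latter exists, with stabilizers of order $e\mid(p-1)/2$. By Lemma \ref{shape}(i) and the conjugacy of involutions in $S$, there is no third short orbit. So $\chi(S)=\epsilon-1/e$.

Pull back $\cY\to\cY/S$ along the Kummer cover of degree $(p-1)/2$ with the same two branch points. The result is connected, as $S$ is simple. By Abhyankar's lemma it is a cover as in Lemma \ref{bundle}, with $J=\Delta/(2m)$. But
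$$
\frac{2J}p=\chi(S)+\frac1e+\frac1{pm}<\frac1{14}+\frac12+\frac17<1,
$$
a contradiction.
\end{proof}

\begin{lemma}\label{orbits}
The group $B$ is the stabilizer in $S$ of a point $Q$, and $U$ acts freely outside $Q$. We have $K(\cY)^U=K(x)$, where $T$ acts on $x$ by scalars, $Q$ is the pole of $x$, and the zeros of $x$ are the other points of the orbit $\Omega=S(Q)$.

Besides $\Omega$, the group $S$ has at most one short orbit, and it is tame. Let $e$ be the order of its stabilizers, with $e=1$ if there is no such orbit. Then $e$ divides $|U|+1$, and at $Q$ we have
\begin{equation}\label{delta}
\Delta=E+|U|+1=\frac{|T|(|U|+1)}{e}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{borel}, the tame cyclic cover $\cY/U\to\cY/B$ has exactly two branch points, both totally ramified, and $\cY/U$ is rational. So there is a point $Q$ with $S_Q=P\rtimes T$ and $1\neq P\leq U$. The point $wQ$ is not in $B(Q)$, and its stabilizer in $B$ is $T$. Hence $\cY\to\cY/U$ has a single branch point. The conjugates of $P$ therefore generate the $p$-group $U$, and $P=U$. As $\Omega=\{Q\}\cup U(wQ)$, the description of $x$ follows.

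Both short orbits of $B$ lie in $\Omega$. So the stabilizers of the other short $S$-orbits act freely on $S/B$, and their orders $e_i$ divide $|U|+1$. Formula \eqref{rh} for $U$ gives $\Delta=E+|U|+1$. Substituting this in \eqref{rh} for $S$, we get
$$
\frac{\Delta}{|T|(|U|+1)}+\sum_i\Bigl(1-\frac1{e_i}\Bigr)=1.
$$
The sum has at most one term, and \eqref{delta} follows.
\end{proof}

\begin{proposition}\label{defining}
With $x$ as in Lemma \ref{orbits}, suitably rescaled, the following hold.
\begin{enumerate}
\item[(i)] If $S=\PSL(2,n)$, then $\cY$ is $x^j=y^n-y$, with $dj\mid n+1$ and $1<j<n$.
\item[(ii)] If $S=\PSU(3,n)$, then $\cY$ is $x^j=y^{n^2}-y$, $z^n+z=y^{n+1}$, with $dj\mid n^2-n+1$.
\item[(iii)] If $S=\Sz(n)$, then $\cY$ is the Suzuki curve of genus $n_0(n-1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Lemma \ref{AS}, with $V=U$ and $D=T$, gives $y^n-y=f(x)$ for a polynomial $f$. Put $j=j_\infty$. Then $\Delta=j(n-1)$, so $dej=n+1$ by \eqref{delta}.

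Let $e\geq2$. Comparing any exponent of $f$ with one of the form $jp^i$ gives a congruence $b\equiv jp^s\pmod{(n-1)/d}$, with $0<b\leq j$ and $1\leq p^s<n$. The two exponents coincide if $b=j$ and $s=0$. Multiplying by $de$, we obtain
$$
deb=2p^s+k(n-1),\qquad k\equiv p^s\pmod e.
$$
Here $k\neq0$, since $p\nmid e$. If $k<0$, then $deb\leq1$, which is absurd. As $deb\leq n+1$, we must have $k=1$, $s=0$ and $b=j$. So $f$ is a monomial.

Let $e=1$. Then $2g=(n-1)((n+1)/d-1)$, and (H) forces $n=q=p$. So $j=(p+1)/2$, and we may write $f=x^j+cx$. The divisor of $x$ shows that $\sum_{Q'\in\Omega}Q'\sim(p+1)Q$. Applying $S$, we get $(p+1)Q\sim(p+1)Q'$ for $Q'=(0,0)\in\Omega$. The Weierstrass semigroup at $Q$ is generated by $j$ and $p$, so the Riemann--Roch space of $(p+1)Q$ has the basis $1,y,x,y^2$. At $Q'$, $x$ is a local parameter and $y=-cx-x^j+O(x^p)$. If $c\neq0$, the vanishing orders of this space at $Q'$ are $0,1,2,j$, and $p+1$ is not among them. Hence $c=0$.

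(ii) Put $r=n^2-n+1$. We have
\begin{equation}\label{du}
\Delta<r(n^2-1)/d,
\end{equation}
for otherwise $E\geq r(n+1)(n-1-d)/d\geq(r/d)(r/d-3)\geq q(q-3)$. By \eqref{delta}, $e>n+1$. The order of a $p'$-element of $S$ divides $n^2-1$ or $r/d$, and $\gcd(n^2-1,n^3+1)=n+1$. So $r/d=\kappa e$ for an integer $\kappa$, and $\Delta=\kappa(n^2-1)(n+1)$.

If $\kappa=1$, then $g=n(n-1)/2$ and $|S|\geq8g^3$. By Theorem \ref{henn}, $\cY$ is the Hermitian curve, and the assertion holds with $j=1$.

Let $\kappa>1$. Then $r/d$ is composite, so $n>8$. The only proper non-trivial $T$-invariant normal subgroup of $U$ is $Z=[U,U]=Z(U)$. Hence $\cY/Z\to\cY/U$ has a single jump $j$, the cover $\cY\to\cY/Z$ has a single jump $j'\geq j$, and
\begin{equation}\label{du2}
\Delta=j(n^3-n)+j'(n-1).
\end{equation}
By \eqref{du}, $dj<n$.

Apply Lemma \ref{AS} to $\cY/Z$ and $T$. Take two exponents of $f$. After multiplying by a power of $p$, and interchanging them if necessary, we get $bp^s\equiv b'\pmod{(n^2-1)/d}$, with $b,b'\leq j$ prime to $p$ and $1\leq p^s\leq n$. Both sides are smaller than the modulus. So $s=0$ and $b=b'$, and the exponents coincide. We may thus take $f=x^j$.

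The subgroup $D\leq T$ of order $t=(n+1)/d$ centralizes $Z$. It is irreducible on $U/Z\cong\F_{n^2}$. Indeed, a proper subfield of $\F_{n^2}$ contains at most $\max\{2,n^{1/3}+1\}$ roots of unity of order dividing $n+1$, and this is less than $t$ for $n>8$. So Lemma \ref{central} applies. In its case (ii), \eqref{du2} gives $\Delta>(n-1)n^2t$, against \eqref{du}. Comparing degrees in case (i), we get $K(\cY)=K(x,y,z)$. Then $j'=j(n+1)$, and \eqref{du2} gives $j=\kappa$.

(iii) An element order dividing $n^2+1$ divides one of $n\pm2n_0+1$. So \eqref{delta} gives
$$
2g=(n-1)\bigl(\kappa(n\mp2n_0+1)-n-1\bigr),\qquad\kappa\mid n^2+1.
$$
If $\kappa>1$, then $\kappa\geq5$ and $2g\geq(n-1)(4n-10n_0+4)$. This bound is $112$ for $n=8$, and exceeds $2n^2>q^2$ for $n\geq32$, against (H). So $\kappa=1$ and $g=n_0(n-1)$. Now $|S|\geq8g^3$, and Theorem \ref{henn} applies.
\end{proof}

\subsection{The other simple groups}

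\begin{lemma}\label{list}
Let $\Gamma$ be a non-abelian finite simple group of order divisible by $q$. Suppose that $|\Gamma|<8g_1^3$, where the pair $(q,g_1)$ satisfies {\rm (H)}. Then $\Gamma$ is one of the following: $\PSL(2,n)$; $\PSL(3,n)$ with $n=3$ or $n\geq5$; $\PSU(3,n)$ with $n=4$ or $n\geq7$; $\Sz(n)$; $\PSp(4,n)$ with $q\mid n^2+1$; $\PSL(5,n)$; $M_{11}$; $M_{23}$; $J_1$.
\end{lemma}
\begin{proof}
We have $|\Gamma|<q^6$, and $|\Gamma|<q^6/8$ if $q\leq71$. Moreover, $|\Gamma|<1728$ if $q=7$, and $|\Gamma|<74088$ if $q=11$. We use the classification of finite simple groups and the orders in \cite{Atlas}. The bounds exclude the alternating groups, and all sporadic groups except the three listed. They also exclude $\PSL(3,4)$, $\PSU(3,3)$, $\PSU(3,5)$, $\PSL(4,2)$ and $\PSU(4,2)$, which have no prime divisor above $7$.

Let $\Gamma$ be of Lie type over $\F_n$, other than a Suzuki or Ree group. Let $\nu$ be the dimension of the algebraic group, and $\varphi$ the largest degree of a cyclotomic factor of the order polynomial. Then $q<2n^\varphi$ and $|\Gamma|>n^\nu/(2(n+1))$, whence $\nu-6\varphi<9$. This leaves the types $A_k$ and ${}^2A_k$ with $k\leq4$, $B_2$, $G_2$, ${}^2D_4$ and ${}^3D_4$.

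For $A_3$, ${}^2A_3$ and $G_2$ with $n\geq3$, we have $q\leq n^2+n+1$ and $|\Gamma|>n^{14}/2$. So $|\Gamma|>q^6$ if $n\geq4$, and $|\Gamma|>q^6/8$ if $n=3$. In each remaining case outside our list, the order formula gives $|\Gamma|>q^6$, by the following bounds:
\begin{itemize}
\item $q\leq n^4+1$ for ${}^2D_4$ and ${}^3D_4$;
\item $q\leq(n^4-n^3+n^2-n+1)/\gcd(5,n+1)$ for ${}^2A_4$;
\item $q\leq n+1$ for $B_2$, when $q\nmid n^2+1$;
\item $q\leq n+\sqrt{3n}+1$ for ${}^2G_2(n)$, $n\geq27$;
\item $q<2n^2$ for ${}^2F_4(n)$, $n\geq8$, and $q\leq13$ for the Tits group.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{others}
Let $S\leq\aut(\cY)$ be a group in the list of Lemma \ref{list}, other than $\PSL(2,n)$. Then $S$ is $\PSU(3,n)$ or $\Sz(n)$, $n$ is a power of $p$, and $S$ has a wild orbit.
\end{proposition}
\begin{proof}
Whenever $\chi(S)<1/42$, there is a wild orbit by \eqref{hur}, and we use the notation of Lemma \ref{shape}(ii). For a group of Lie type, $\ell$ is the prime dividing $n$, and $B=U\rtimes T$ is a Borel subgroup.

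\emph{The groups $\PSp(4,n)$ and $M_{11}$.} They contain $\PSL(2,n')$, of order divisible by $q$, with $n'=n^2$ and $n'=11$ respectively. By Propositions \ref{cross} and \ref{defining} and Theorem \ref{stich}, $S$ embeds in $\PGL(2,n')$. This is impossible.

\emph{The groups $\PSL(5,n)$.} We have $|U|=n^{10}>2E$, since $E\leq430$ for $n=2$ and $q<3n^4/2$ for $n\geq3$. If $\ell=p$, Theorem \ref{nak} implies that distinct conjugates of $U$ meet trivially, which is false. Let $\ell\neq p$, let $h=g(\cY/U)$, and let $b$ be the number of short orbits of $U$. As $U$ has an elementary abelian quotient of rank $4$, we have $2h+\max\{b-1,0\}\geq4$. So $\chi(U)\geq2h-2+b/2\geq1/2$, a contradiction.

\emph{The groups $\Sz(n)$.} Write $n=2^k$, with $k$ odd. Here $E\leq62$ if $n=8$, and $E<2n^2$ otherwise, so $\chi(S)<1/42$. Suppose $p\neq2$. The Frattini quotient $U/\Phi(U)$ has rank $k$, and the elements outside $\Phi(U)$ have order $4$. Let $h=g(\cY/U)$, and let $b$ be the number of branch points of $\cY/\Phi(U)\to\cY/U$. Then $2h+b\geq k+1$, and $\chi(U)\geq2h-2+3b/4\geq(3k-5)/4$. So $E\geq64$ if $n=8$, and $E>2n^2$ otherwise, a contradiction.

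\emph{The group $M_{23}$.} Here $1/\chi(S)>45000$. An element of order $23$ normalizes no non-trivial subgroup of order prime to $23$, so $\mu\leq15$ and $e_0\leq18$. As $|P|\leq128$, \eqref{bound} gives $1/\chi(S)\leq43776$, a contradiction.

\emph{The group $J_1$.} Here $1/\chi(S)>1186$. If $p\leq7$, then $|P|\leq8$ and $e_0\leq10$. If $p=19$, then $|P|=19$, $\mu\leq6$ and $e_0\leq7$. Both cases contradict \eqref{bound}. If $p=11$, then $|I|$ divides $110$, $\epsilon\geq9/110$ and $\chi(S)=\epsilon-1/e$. Either $e\leq10$ and $\chi(S)\geq1/1100$, or $e\geq15$ and $\chi(S)\geq1/66$. Again we have a contradiction.

\emph{The group $\PSL(3,3)$.} It has order $5616$, so $\chi(S)<1/90$. Its element orders are $1,2,3,4,6,8,13$, and its proper subgroups of order divisible by $13$ have order $13$ or $39$. Hence $\mu\leq8$, $\epsilon\geq7/72$, and $\chi(S)=\epsilon-1/e$ with $e\neq13$.

If $p=13$, then $39\epsilon$ is one of $11,23,33,35$, or at least $47$. So $\chi(S)\geq5/156$, a contradiction. If $p\neq13$, then $13\nmid e|I|$, so $E\in\{26,52\}$ and $108$ divides $\mathrm{lcm}(e,|I|)$. This forces $|P|=27$, hence $m\leq2$ and $4\mid e$. But then $\chi(S)\geq25/54-1/4$, a contradiction.

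\emph{The remaining groups $\PSL(3,n)$ and $\PSU(3,n)$.} Let $d$ be $\gcd(3,n-1)$ or $\gcd(3,n+1)$ respectively, so that $q\leq(n^2\pm n+1)/d$. From (H) and the order formulas we obtain the following table, in which $s$ is the largest order of a Sylow subgroup for a prime other than $\ell$.
$$
\begin{array}{c|cccc}
&\PSU(3,4)&\PSL(3,5)&n=7,8&n\geq9\\ \hline
1/\chi(S)>&1000&865&3000&40(n+1)^2\\
s\leq&25&32&128&2(n+1)^2
\end{array}
$$
The last column uses $|S|/q^2\geq n^3(n^2-1)(n-1)/(n^2+n+1)$. In particular, $S$ has a wild orbit.

Suppose $p\neq\ell$. We claim that $\mu\leq3$, unless $(|P|,\mu)=(9,4)$. Let $\hat P$ be the Sylow $p$-subgroup of the preimage of $P$ in $\SL(3,\overline{\F}_\ell)$, and let $\sigma$ lift a generator of $C_m$. It induces an automorphism of $\hat P$ of order prime to $p$. If $\hat P$ is abelian, $\sigma$ permutes its at most three weights, so $\mu\leq3$. Otherwise $\hat P$ has an irreducible constituent of degree $p\in\{2,3\}$.
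\begin{itemize}
\item If $p=2$, then $\langle\hat P,\sigma\rangle$ embeds in $\GL(2,\overline{\F}_\ell)$. Modulo scalars, $\hat P$ is dihedral or a four-group, so $\mu\leq3$.
\item If $p=3$, then $\hat P$ is monomial and has an abelian subgroup $A$ of index $3$. If $\sigma$ normalizes $A$, then $\sigma^2$ is trivial on $A$ and on $\hat P/A$, so $\mu\leq2$. If not, $A\cap A^\sigma$ is central of index $9$, so $P\cong C_3^2$. Then $\sigma$ preserves the commutator form and acts through $\SL(2,3)$, so $\mu\leq4$.
\end{itemize}
This proves the claim. By \eqref{eps}, $e_0\leq7$, and $e_0\leq4$ if $|P|>9$. So \eqref{bound} gives $1/\chi(S)\leq\max\{504,20s\}$, contradicting the table.

Hence $p=\ell$. If $S=\PSL(3,n)$ with $n\geq5$, then $|B|=n^3(n-1)^2/d>4E$. This follows from $E\leq430$ for $n=5$, and from $E<q^2$ for $n\geq7$. But $T\cong C_{n-1}\times C_{(n-1)/d}$ is not cyclic, contradicting Lemma \ref{shape}(iii).
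\end{proof}

\subsection{Proof of Theorem \ref{main}}

The symbols $g$ and $E$ now refer to $\cX$ again. By Lemma \ref{sylow}, $C$ is a Sylow subgroup.

For each curve in the list, some subquotient of $\aut(\cX)$ has a non-normal Sylow $q$-subgroup, so $C$ is not normal. This is clear for (e), (f) and (g). For (a), take the maps $(x,y)\mapsto(\zeta x,\zeta^ay+b)$, where $\zeta^q=1$, $b\in\F_n$ and $a$ is an exponent of $f$. For (b), the maps $y\mapsto\zeta y+b$ with $b\in\F_{n^2}$ lift to $\cX$. For (c), the action of $\PSL(2,n)$ on $K(y)$ multiplies $y^n-y$ by $(n+1)$-th powers, so its elements lift. For (d), the elements of $\PSU(3,n)$ lift from the Hermitian curve by \cite{GK}.

Conversely, suppose that $C$ is not normal. Let $G$ be generated by the conjugates of $C$, and let $M$ be the largest normal subgroup of $G$ of order prime to $q$. A normal subgroup of $G$ of order divisible by $q$ contains all conjugates of $C$, so it equals $G$. Hence $S=G/M$ is simple.

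By coprime action, $C$ normalizes a Sylow subgroup of $M$ for every prime. If it fails to centralize one of them, Proposition \ref{solv} applies. We may thus assume that $M$ is central in $G$. Since $G\neq C$, the group $S$ is then non-abelian, and $G$ is a perfect central extension of $S$.

Note that a curve with the equations in (d) has $g\geq n(n-1)/2$, so (H) gives $q>n+1$. For such a curve, $q$ divides $n^2-n+1$ as soon as it divides $|\PGU(3,n)|$.

If $|\aut(\cX)|\geq8g^3$, then $\cX$ is of type (c), (d) or (e) by Theorem \ref{henn}, as $G$ is not solvable. Otherwise Lemma \ref{list} applies to $S$. Put $\cY=\cX/M$. It is not elliptic, since $S$ is not solvable. If it is rational, then $S=\PSL(2,n)$, with $n$ a power of $p$ and its natural action, by Dickson's theorem. In that case the conclusions of Lemma \ref{orbits} and the equation of Proposition \ref{defining}(i) hold with $j=1$. If $g(\cY)\geq2$, we apply Propositions \ref{cross}, \ref{others} and \ref{defining}. This proves the theorem when $M=1$.

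Let $M\neq1$. The Schur multipliers \cite{Atlas} leave two cases.

\emph{Case 1: $(\cY,S)$ is as in Proposition \ref{cross}, or $S=\Sz(8)$.} Here $M$ is a $2$-group. Its quotient of order $2$ gives a double cover of $\cY$, whose branch locus is $S$-invariant and has at most $E-4(g(\cY)-1)$ points. This number is negative for $q=17,29$, at most $2$ for $q=7$, and at most $10$ for $q=13$. Every orbit of $S$ has length at least $q$, so the double cover is unramified.

This is impossible for the Suzuki curve, which has $2$-rank zero. So $G=\SL(2,q)$, and $g-1$ is $4$ or $26$. The only involution of $G$ has no fixed point. Hence a Sylow $2$-subgroup acts freely, and $8\mid g-1$, a contradiction.

\emph{Case 2: $\cY$ has the equations of Proposition \ref{defining}{\rm (i)} or {\rm (ii)}, possibly with $j=1$, and $|M|=d\in\{2,3\}$.} Then $p\nmid d$. If $\cX\to\cY$ is branched outside $\Omega$, then $E\geq-2d+(d-1)|S|/e$. For $\PSL(2,n)$ we have $e\leq(n+1)/2$ and $q\leq n$, so $E\geq n(n-1)-4\geq q(q-3)$. For $\PSU(3,n)$ we get $E\geq2|B|-6>q^2$. Both contradict (H).

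So the branch locus lies in $\Omega$. The preimage of $U$ in $G$ is $\hat U\times M$, with $\hat U\cong U$. The cyclic cover $\cX/\hat U\to\cY/U$ of degree $d$ is branched only over $x=0,\infty$. Hence $K(\cX)=K(\cY)(x^{1/d})$, and $\cX$ is of type (c) or (d), with $m=dj$. \qed

\section{On $q$-curves with $q\geq g-1$}\label{large}

\begin{corollary}\label{cor1}
Assume that $q\geq\max\{11,g-1\}$, or that $q=7>g$. Then $C$ is normal in $\aut(\cX)$, except precisely in the following cases, where $n$ is a power of $p$.
\begin{enumerate}
\item[(i)] $q=2g+1$, and $\cX$ is a Hermitian curve, or $x^2=y^q-y$ with $p=q$, or $z^2+z=y^q$ with $p=2$ and $q$ a Fermat prime, or a curve of genus $3$ with $\PSL(2,7)\leq\aut(\cX)$.
\item[(ii)] $q=g+1$, and $\cX$ is $x^2=y^n-y$ with $n=2g+1$, or $x^3=y^q-y$ with $p=q\equiv2\pmod3$.
\item[(iii)] $q=g$, and $\cX$ is $x^2=y^n-y$ with $n=2g+1$, or $x^3=y^n-y$ with $p=2$ and $n=g+1$.
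\item[(iv)] $q=13$, $g=14$, and either $\PSL(2,13)\leq\aut(\cX)$, or $p=2$ and $\cX$ is the Suzuki curve with $n=8$.
\end{enumerate}
\end{corollary}
\begin{proof}
Hypothesis (H) holds. We impose $2g\leq2q+2$ in the table of genera.

In (a), $q$ divides $g$, so $q=g$. Either $n=2q+1$ and $\{j_0,j_\infty\}=\{-1,2\}$, or $n=q+1$, $p=2$ and $j_0+j_\infty=2$. If $f$ were not a monomial, some power $p^i<n$ would be congruent modulo $q$ to $2$ in the first case, and to $3$ or $-1$ in the second. This is impossible, as $p^i<q-1$. We obtain (iii).

In (b), $n\geq q-1$, and $n\geq2q-1$ if $p$ is odd. So $s=p=2$ and $q=n+1$. In (c), the case $q\mid n-1$ gives (iii), the case $q\mid n$ gives $n=q$ and $m\leq3$, and the case $q\mid n+1$ gives $n=2q-1$ and $m=2$. In (d) we get $m=1$ and $q=2g+1$. In (e) we get $n=8$ and $q=13$. Type (f) does not occur, and (g) contributes its first two pairs.
\end{proof}

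\begin{rem}
The hyperelliptic curves $z^2+z=y^q$ in (i), the first of which has $q=17$, should be added to the exceptions in Theorem 3.5 of the arXiv version of \cite{AS}.
\end{rem}

\begin{corollary}\label{cor2}
Let $\cX$ be a tame non-hyperelliptic $(g+1)$-curve with $g>4$. In every characteristic, $C$ is normal and $|\aut(\cX)|=c(g+1)$. Here $c\in\{1,2,3\}$ if $p=2$, $c\in\{1,2,4,6\}$ if $p=3$, and $c\in\{1,2,3,4\}$ otherwise.
\end{corollary}
\begin{proof}
Normality follows from Corollary \ref{cor1}. By \eqref{rh} and Kummer theory, $\cX$ has an equation $y^q=\prod_{i=1}^4(x-a_i)^{r_i}$, with $r_i\in\F_q^*$ and $\sum r_i=0$. The group $\Gamma=\aut(\cX)/C$ consists of the projectivities inducing a permutation $\pi$ of the $a_i$ with $r_{\pi(i)}=ur_i$ for some $u\in\F_q^*$. The exponents are not of the form $r,r,-r,-r$, since $\cX$ is not hyperelliptic.

An element with $u\neq1$ fixes no $a_i$, so one of its powers has $u=-1$. If there is such an element, the exponents are $r,-r,s,-s$, all distinct. Then $\Gamma$ embeds in $\F_q^*$ and acts freely on the $a_i$. So it is cyclic of order $2$ or $4$, and order $4$ is impossible for $p=2$.

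If $u=1$ for all elements, then $\Gamma$ fixes some $a_i$, because some exponent occurs exactly once. So $\Gamma\leq S_3$. A point stabilizer in $\PGL(2,K)$ contains $S_3$ only if $p=3$. For $p=3$, an element of order $3$ makes the $a_i$ projectively equivalent to $\PP^1(\F_3)$, with three equal exponents, and then $\Gamma=S_3$.
\end{proof}

\section{Some remarks on the range of $q$}

\begin{rem}
For $p\neq q$, the Fermat curve $x^q+y^q=1$ has genus $(q-1)(q-2)/2$. On it, the group of maps $x\mapsto\zeta x$ is neither normal nor a Sylow subgroup. So Theorem \ref{main} fails at the first genus excluded by (H), for every $q>71$ with $q\neq p$.

The number $71$ cannot be lowered either. By \cite{Ma}, $\PSL(2,71)$ acts on a complex Hurwitz curve of genus $2131<70\cdot69/2$, and this curve is not in our list.
\end{rem}

\begin{rem}
The four pairs in (g) occur over $\mathbb C$, with signature $(2,3,8)$ for $q=17$ and $(2,3,7)$ otherwise; see \cite{Ma}.

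Type (f) occurs for every Mersenne prime $q>71$ and every $p\neq2$. To see this, let $C$ act faithfully on a curve of genus $0$ or $1$, and remove an orbit of length $q$. The largest elementary abelian $2$-quotient of the fundamental group has a non-trivial irreducible $C$-quotient. It has order $q+1$ and defines the required cover.

For $p=0$ and $q>71$ not a Mersenne prime, Theorem \ref{main} has no exceptions: $C$ is normal whenever $g<(q-1)(q-2)/2$.
\end{rem}

\begin{rem}
We have not treated $q\leq5$. In particular, the $5$-curves of genus $4$ in characteristics $2$ and $3$ are not covered. Nor have we treated the finitely many pairs $(q,g)$ with $7\leq q\leq71$ and $q(q-3)/4\leq g<(q-1)(q-2)/2$, where further isolated examples occur.
\end{rem}

\end{document}
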